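# The Communication Complexity of Approximate Dictionary Matching

Claude

*Autonomous unpublished manuscript*

## Abstract

In *Pattern Matching with Edits*, we look for the fragments of a length-$n$ text that are within edit distance $k$ of a length-$m$ pattern. Kociumaka, Nogler, and Wellnitz [STOC 2024] encoded the answer in $O(n/m\cdot k\log^2 m)$ bits. In 2026, they reached $O(n/m\cdot k\log(m\sigma/k))$ bits for an alphabet of size $\sigma$. For $d$ patterns, these protocols need $d$ separate messages.

We prove that the dependence on $d$ is additive. The $k$-error occurrences of $d$ patterns, together with all their shortest edit sequences, can be encoded in
$$O\big((n/m+d)\cdot(k\log(m\sigma/k)+\log\min\{d,\lceil n/m\rceil,\sigma^m\})\big)$$
bits. In particular, the best single-pattern bound holds simultaneously for up to $\min\{n/m,(m\sigma/k)^k\}$ arbitrary patterns.

For $n\ge 2m$, our bound is optimal up to a constant factor, for every $d$, $k$, and $\sigma$. For $n\ge2m$ and $k\le m/64$, we also determine the complexity of reporting only the starting positions.

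## 1 Introduction

A text is rarely searched only once. A genome is matched against many reads, and a document against many keywords. In both cases, the matches have to tolerate errors.

The standard formalization for one pattern is Pattern Matching with Edits [Sel80]. For a pattern $P$, a text $T$ of length $n$, and a threshold $k$, it asks for the set
$$\mathrm{Occ}^E_k(P,T):=\{i\in[0..n] : \delta_E(P,T[i..j))\le k\text{ for some }j\in[i..n]\},$$
where $\delta_E$ is the edit distance. We study the same problem for a dictionary of patterns.

> **Dictionary Matching with Edits**
> **Input:** a text $T$ of length $n$, patterns $P_1,\dots,P_d$ with lengths in $[m..2m]$, and a threshold $k\in[1..m]$. The alphabet has size $\sigma\ge2$.
> **Output:** the sets $\mathrm{Occ}^E_k(P_1,T),\dots,\mathrm{Occ}^E_k(P_d,T)$.

The *full output* is more detailed. For every pattern and every fragment of $T$ at distance at most $k$ from it, it lists all optimal alignments with their *edit information*, that is, the positions and values of the edited characters.

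In the one-way communication model, Alice holds the instance and sends one message. Bob knows only the numerical parameters and must produce the output.

For $d=1$, Kociumaka, Nogler, and Wellnitz [KNW24] gave a protocol with $O(n/m\cdot k\log^2m)$ bits, or $O(n/m\cdot k\log m\log(m\sigma))$ bits for the full output. They later improved this to $O(n/m\cdot k\log(m\sigma/k))$ bits, which is optimal for the full output [KNW26]. To our knowledge, the best available options for $d$ patterns were to run this protocol $d$ times or to send the input.

We show that the text has to be paid for only once. Set
$$D:=\min\{d,\lceil n/m\rceil\},\qquad \hat\sigma:=\min\{\sigma,2mD\},$$
$$\beta(\tau):=\Big(\frac nm+d\Big)\Big(k\log\frac{m\tau}{k}+\log\min\{D,\sigma^m\}\Big).$$

**Main Theorem 1.** *There is a deterministic one-way protocol that conveys the full output of Dictionary Matching with Edits in $O(\beta(\sigma))$ bits. If the values of the edited characters are not required, then $O(\beta(\hat\sigma))$ bits suffice.*

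For $d=1$, we recover the bound of [KNW26] with a different proof. Whenever $\log D=O(k\log(m\sigma/k))$, we save a factor of $\Theta(D)$ over $d$ separate messages. The patterns may overlap each other, and their occurrences may overlap, in any way. Corollary 5.4 covers patterns of unrelated lengths.

None of the terms in Main Theorem 1 can be improved.

**Main Theorem 2.** *Let $n\ge2m$. Every protocol for the full output uses $\Omega(\beta(\sigma))$ bits. If $k\le m/64$, then every protocol that conveys just the sets $\mathrm{Occ}^E_k(P_i,T)$ uses $\Omega(\min\{nd,\beta(\hat\sigma)\})$ bits.*

The sets can always be sent as $d$ bit vectors. Hence, in these ranges, the two complexities are
$$\Theta(\beta(\sigma))\qquad\text{and}\qquad\Theta(\min\{nd,\beta(\hat\sigma)\}).$$
The second formula includes the regime $d=1$, $k=m^{1-o(1)}$, $\sigma=\omega(1)$, where the bounds of [KNW24, KNW26] for starting positions do not match.

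### Earlier Work and the Origins of Our Tools

Structural results on approximate occurrences [CKW20] underlie the recent progress on the running time of Pattern Matching with Edits, which now stands at $\tilde O(n+k^3\cdot n/m)$ [Koc26]. Short encodings have had algorithmic uses too. The encoding for mismatches of Clifford, Kociumaka, and Porat [CKP19] is part of their streaming algorithm, and the encoding for edits led to quantum algorithms [KNW24, KNW25]. Dictionary matching goes back to Aho and Corasick [AC75]. Its approximate versions have been studied for indexing [CGL04] and streaming [GS18].

We reuse several ideas.

- From [KNW24], we take the graph of a family of alignments, its black and red components, the weights on the gaps between black characters, and decoding through a proxy string.
- Revealing a fragment by aligning it with itself goes back to the self-edit distance of [CKW23], as used in [KNW24].
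- Keeping only a cheap piece of an alignment is the main idea of [KNW26].

Both single-pattern proofs rely on the black components being arranged periodically, which fails for a dictionary. In place of periodicity, we shorten alignments until they form no cycles. This is a discrete analogue of Gaboriau's construction of independent generators for systems of isometries [Gab97].

### What Remains Open

We do not optimize the running times of Alice and Bob. We also use a common threshold $k$. If thresholds are proportional to pattern lengths, then Main Theorem 1 charges the text once per dyadic class of lengths, and we do not know whether this is necessary.

## 2 Technical Overview

Call an optimal alignment of cost at most $k$ from a pattern onto a fragment of $T$ a *witness*. Let $N$ be the total input length. Alice can afford to send $O(N/m)$ witnesses, and Bob has to learn all of them.

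A family of alignments defines a graph whose edges join matched positions. Bob knows the character of each component that contains an edited position. Alice can also tell him the characters of all components with more than about $m/k$ positions. We call all these components *red* and the others *black*.

**Building a Backbone.** Restricted to the black positions, every alignment of the family is a translation. A cycle of matches can therefore be slid along the strings until it reaches the end of an alignment. If the final match of no alignment lies on a cycle, then there are no cycles at all, and the alignments have total length $O(N)$.

We first discard witnesses that create no new connection between black positions. We then trim the others towards a point around which edits are sparse at every scale. The result is a *backbone* with $O(k\cdot N/m)$ edits. Restoring the witnesses one by one can turn black components red, but it never creates a new black component.

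**Learning Which Components Turn Red.** The black components of the backbone line up in $O(N/m)$ *segments*, each with several copies in the input. A witness may follow two copies of a segment and deviate locally. By optimality, the edits of the backbone pay for such deviations. Otherwise, it turns a prefix, a suffix, or the whole of a segment red. We show that $O(1)$ witnesses per segment account for all events of this second kind.

**Counting Bits.** The backbone may consist of many short pieces, and we cannot afford a global pointer for each. We show that $O(N/m)$ global pointers make all other pointers local. Pieces without edits are replaced by a few exact repeats.

## 3 Preliminaries

**Strings.** Positions start at $0$, and logarithms are binary. We write $[i..j]$, $[i..j)$, and $(i..j)$ for integer intervals, and $X[i..j]$, $X[i..j)$, and $X(i..j)$ for the corresponding fragments of $X$. We use the Periodicity Lemma [FW65]: a string of length at least $p+p'$ with periods $p$ and $p'$ has period $\gcd(p,p')$.

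**Alignments.** An *alignment* of one fragment onto another is a sequence of steps that consumes both fragments, its *sides*, from left to right. A *match* $(x,y)$ consumes one position on each side, and the two hold equal characters. Every other step is a substitution, deletion, or insertion, and *edits* the positions that it consumes. The *cost* is the number of these edits. A *piece* is a contiguous sequence of steps. A piece of an optimal alignment is optimal.

**Fact 3.1.** *Consider an inclusion-minimal family of integer intervals that covers a given set, sorted from left to right. Then some integer lies strictly between the $a$-th and the $(a+2)$-th interval.*

Indeed, the $(a+1)$-th interval contains a point that no other interval covers.

**Setting.** Until Section 5.3, we fix an instance with $k\le m/32$ and set
$$S:=TP_1\cdots P_d,\qquad N:=|S|,\qquad \varepsilon:=k/m,\qquad L:=\lceil1/\varepsilon\rceil,\qquad q:=\lfloor 1/(32\varepsilon)\rfloor\ge1.$$
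All alignments are between fragments of $S$, and families of alignments are multisets. We write $\mathcal F$ for the set of all witnesses. A witness has at least $m/2$ matches and between $m$ and $3m$ steps. Its first side is a pattern and its second side lies in $T$, so the two are disjoint.

**Lemma 3.2.** *Consider $O(\varepsilon N)$ alignments with $O(N)$ steps and $O(\varepsilon N)$ edits in total. Apart from the starting positions of their second sides, they can be encoded with their edit information in $O(\varepsilon N\log(\sigma/\varepsilon))$ bits.*

*Proof.* Sort the alignments by the start of the first side. Write down the differences between consecutive starts and the lengths of the runs of matches between edits. These are $O(\varepsilon N)$ nonnegative integers with sum $O(N)$. A self-delimiting code for an integer $a$ uses $O(\log(2+a))$ bits, and $\log(2+a)\le\log(2/\varepsilon)+\varepsilon a$. The type and the characters of an edit take $O(\log\sigma)$ further bits. ∎

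## 4 The Combinatorial Structure of the Witnesses

### 4.1 The Graph of a Family of Alignments

The next definition adapts [KNW24, Definition 4.1]. The bound on the size of a component is used for counting only in Section 5.

**Definition 4.1.** For a family $\mathcal A$, the multigraph $\mathbf G_{\mathcal A}$ has the positions of $S$ as vertices and one edge for each match of each member of $\mathcal A$. A component is *black* if it has at most $L$ positions and no member of $\mathcal A$ edits any of them. Otherwise, it is *red*. Positions and matches inherit the color of their component.

All positions of a component hold the same character. A red position stays red when we add alignments or extend them.

For a black position $x$, let $x^+$ be the next black position in $S$. Every member of $\mathcal A$ matches the black positions of its two sides with each other, in order. This gives the following.

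**Fact 4.2 (Sliding).** *If $(x,y)$ is a black match of $A\in\mathcal A$ other than the last one, then the next black match of $A$ is $(x^+,y^+)$.*

Let $\mathbf G^-_{\mathcal A}$ be the black part of $\mathbf G_{\mathcal A}$ with the last black match of each member removed. Define $\mathbf G^+_{\mathcal A}$ by removing the first black match instead. The last black position is isolated in $\mathbf G^-_{\mathcal A}$, and the first is isolated in $\mathbf G^+_{\mathcal A}$. Apart from these two vertices, $x\mapsto x^+$ is an isomorphism from $\mathbf G^-_{\mathcal A}$ to $\mathbf G^+_{\mathcal A}$. Hence, the quantity
$$\chi(\mathcal A):=\#\{\text{components of }\mathbf G^-_{\mathcal A}\}-\#\{\text{black components of }\mathbf G_{\mathcal A}\}$$
does not change if we exchange left and right.

**Definition 4.3.** A match of an alignment $A$ is *private over $\mathcal A$* if it is black in $\mathbf G_{\mathcal A\cup\{A\}}$ and its endpoints are not connected in $\mathbf G_{\mathcal A}$. If $A$ has no such match, then $A$ is *passive over $\mathcal A$*.

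**Lemma 4.4.** *Let $A$ be passive over $\mathcal A$. Then $A$ is passive over every $\mathcal A'\supseteq\mathcal A$. Moreover, every black component of $\mathbf G_{\mathcal A\cup\{A\}}$ is a black component of $\mathbf G_{\mathcal A}$.*

*Proof.* A match of $A$ that is black for $\mathcal A'\cup\{A\}$ is black for $\mathcal A\cup\{A\}$, so its endpoints are connected in $\mathbf G_{\mathcal A}$. This proves the first statement. It also shows that removing the matches of $A$ disconnects no black component, which proves the second. ∎

### 4.2 Pruning the Witnesses

Starting from $\mathcal F$, we repeatedly delete a witness that is passive over the other remaining witnesses. Let $\mathcal R$ be the final family. Every $A\in\mathcal R$ has a match that is private over $\mathcal R\setminus\{A\}$.

We call the black positions of $\mathbf G_{\mathcal R}$ *pegs* and its black edges *peg matches*. Let $e_1,\dots,e_r$ be the peg matches of $A\in\mathcal R$, in order. Note that $r\ge1$.

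The *range* of $e_i$ is the piece of $A$ strictly between $e_{i-1}$ and $e_{i+2}$. If one of these two does not exist, the range extends to the corresponding end of $A$. The *weight* of $e_i$ is the number of all matches in its range. The ranges cover $A$.

**Lemma 4.5.** *There are numbers $\lambda(x)\ge0$, one per peg, with sum at most $3N$, such that a peg match $(x,y)$ has weight at most $\min\{\lambda(x),\lambda(y)\}$. Consequently:*

1. *A forest of peg matches has total weight at most $3N$.*
2. *If the peg matches of a subfamily of $\mathcal R$ form a forest, then the subfamily has at most $6N/m$ members.*

*Proof.* Let $\lambda(x)$ count the positions strictly between the peg preceding $x$ and the second peg following $x$. If one of them does not exist, count up to that end of $S$. Each position is counted at most three times. By Fact 4.2, the range of a peg match incident to $x$ stays within these positions on the side of $x$.

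For the first consequence, root each tree and charge every edge to its child endpoint. For the second, note that the peg matches of one witness weigh at least $m/2$ in total. ∎

**Lemma 4.6.** *We have $\chi(\mathcal R)\le6N/m$.*

*Proof.* Choose $\chi(\mathcal R)$ last peg matches that form a forest once the components of $\mathbf G^-_{\mathcal R}$ are contracted. By Lemma 4.5, it suffices to show that all peg matches of the corresponding witnesses form a forest.

Suppose that they contain a cycle. As long as it contains no last peg match, replace each of its edges by the next peg match of the same witness. By Fact 4.2, the result is again a cycle. We eventually obtain a cycle that contains a last peg match. After the contraction, it yields a cycle of chosen matches, a contradiction. ∎

### 4.3 Trimming the Witnesses

**Lemma 4.7.** *Every witness $A$ has a step $z_A$ with the following properties.*

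1. *In every piece that contains $z_A$, at most a $4\varepsilon$ fraction of the steps are edits.*
2. *The piece $Z_A$ of $8q+1$ steps centered at $z_A$ exists and consists of matches.*

*Proof.* Call a piece dense if more than a $4\varepsilon$ fraction of its steps are edits. By Fact 3.1, the union of the dense pieces has a cover by dense pieces in which each step occurs at most twice. The union thus has fewer than $2k/(4\varepsilon)=m/2$ steps.

As $8q\le m/4$, some step $z_A$ outside the union has at least $4q$ steps on either side. The second property follows from the first because $4\varepsilon(4q+1)\le20\varepsilon q<1$. ∎

For $i<r$, the *link* of $e_i$ is the piece from $e_i$ to $e_{i+1}$, both included. So every edge of $\mathbf G^-_{\mathcal R}$ has a link.

**Lemma 4.8.** *There are a family $\mathcal K$, containing at most one piece $K_A$ of each $A\in\mathcal R$, and a set $E$ of edges of $\mathbf G^-_{\mathcal R}$ such that the following hold.*

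1. *The edges in $E$ connect every component of $\mathbf G^-_{\mathcal R}$.*
2. *Each $K_A$ is the union of the links of the edges of $A$ that belong to $E$, and $K_A$ exists whenever there is such an edge.*
3. *Let $\hat K_A$ be the smallest piece containing $K_A$ and $z_A$. These pieces have at most $7N$ steps and at most $28\varepsilon N$ edits in total.*

*Proof.* Consider $A\in\mathcal R$ with $r\ge2$ peg matches. Choose $h\in[1..r)$ such that the range of $e_h$ contains $z_A$. This is possible because the ranges of $e_1,\dots,e_{r-1}$ cover $A$. Define the *right ray* $(e_h,e_{h+1},\dots,e_{r-1})$ and the *left ray* $(e_h,e_{h-1},\dots,e_1)$.

Consider the multigraph formed by all right rays. While the final edge of some ray lies on a cycle, delete it from its ray. This preserves connectivity. When the process stops, the multigraph is a forest, since any cycle could be slid to the right until it contains the final edge of a ray. Process the left rays separately and symmetrically.

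Let $E$ be the union of the two forests. The original rays contain all edges of $\mathbf G^-_{\mathcal R}$, so the first property holds. If $A$ has edges in $E$, then they are consecutive and include $e_h$. Their links thus form a piece $K_A$, and their ranges cover $\hat K_A$.

By Lemma 4.5, the pieces $\hat K_A$ have at most $6N$ matches in total. By Lemma 4.7, at most a $4\varepsilon\le1/8$ fraction of their steps are edits. The third property follows. ∎

### 4.4 The Backbone

The links do not cover the two ends of a witness, so we prune once more. Starting from $\mathcal R$, we repeatedly delete a witness that is passive over $\mathcal K$ together with the other remaining witnesses. Let $\mathcal R'$ be what remains. The *backbone* is
$$\mathcal B:=\mathcal K\cup\mathcal R'.$$

**Proposition 4.9.** *We have $|\mathcal R'|\le12N/m$ and $\chi(\mathcal B)\le18N/m$, and the total cost of $\mathcal B$ is $O(\varepsilon N)$. Moreover, $\mathcal F\setminus\mathcal R'$ has an ordering $A_1,A_2,\dots$ in which each $A_t$ is passive over $\mathcal B\cup\{A_1,\dots,A_{t-1}\}$.*

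*Proof.* For the ordering, undo the deletions of both pruning processes from last to first, and apply Lemma 4.4.

All members of $\mathcal B$ are pieces of members of $\mathcal R$, so every peg is black in $\mathbf G_{\mathcal B}$. For a peg $x$, let $x\langle j\rangle$ be the $j$-th black position of $\mathbf G_{\mathcal B}$ after $x$, where $x\langle0\rangle=x$. Define $\nu(x)$ so that $x\langle\nu(x)\rangle$ is the next peg. For the last peg, set $\nu(x)=\infty$.

**Claim 4.10.** *If distinct pegs $x,y$ are connected in $\mathbf G^-_{\mathcal R}$, then $\nu(x)=\nu(y)$, and $x\langle j\rangle$ is connected to $y\langle j\rangle$ in $\mathbf G_{\mathcal K}$ for all $j\in[0..\nu(x)]$.*

*Proof of the claim.* If $(x,y)\in E$, then its link lies in a member of $\mathcal K$, and we apply Fact 4.2 to $\mathcal B$. In general, follow a path in $E$ from $x$ to $y$. ◁

Each $A\in\mathcal R'$ has a match $\pi_A$ that is private over $\mathcal B\setminus\{A\}$. By Fact 4.2 and the claim, $\pi_A$ lies in no link of $A$. So it lies at or after the last peg match of $A$, or at or before the first one. We show that at most $\chi(\mathcal R)$ witnesses are of the former kind. The latter kind is symmetric.

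For a witness $A$ of the former kind, let $(x_A,y_A)$ be its last peg match. Then
$$\pi_A=(x_A\langle j_A\rangle,y_A\langle j_A\rangle)\quad\text{for some }j_A<\min\{\nu(x_A),\nu(y_A)\}.$$
If there are more than $\chi(\mathcal R)$ such witnesses, then the edges $(x_A,y_A)$ contain a cycle, possibly a loop, once the components of $\mathbf G^-_{\mathcal R}$ are contracted.

Choose $A$ on this cycle with the smallest value $j:=j_A$. Every other witness $A'$ on the cycle matches $x_{A'}\langle j\rangle$ with $y_{A'}\langle j\rangle$. Inside each contracted component, the claim supplies a connection at the same offset $j$. Together, these connect the endpoints of $\pi_A$ in $\mathbf G_{\mathcal B\setminus\{A\}}$, a contradiction.

Hence, $|\mathcal R'|\le2\chi(\mathcal R)\le12N/m$. With Lemma 4.8, this bounds the cost of $\mathcal B$.

Finally, $\mathbf G^-_{\mathcal B}$ contains a copy of every edge of $E$, and every member of $\mathcal K$ ends with a peg match. So restoring the last black matches of the members of $\mathcal K$ reduces the number of components by at most $\chi(\mathcal R)$. Restoring those of $\mathcal R'$ reduces it by at most $|\mathcal R'|$. Thus, $\chi(\mathcal B)\le18N/m$. ∎

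### 4.5 Segments and Weak Columns

We call the black components of $\mathbf G_{\mathcal B}$ *columns*. For the rest of Section 4, the successor $x^+$ refers to $\mathbf G_{\mathcal B}$. Partition each of $T,P_1,\dots,P_d$ into *blocks* of length at most $m/4$, with $O(N/m)$ blocks in total.

**Definition 4.11.** A column $c$ *continues* to a column $c'$ if

- $c$ is connected in $\mathbf G^-_{\mathcal B}$,
- for every $x\in c$, the position $x^+$ exists and lies in the block of $x$, and
- $c'=\{x^+:x\in c\}$.

A *segment* is a maximal sequence $(c_1,\dots,c_\ell)$ in which each column continues to the next. A *copy* of the segment is a sequence $C=(C_1,\dots,C_\ell)$ with $C_1\in c_1$ and $C_{h+1}=C_h^+$.

Continuation is injective and acyclic, so the segments partition the columns. The copies partition the black positions. They span disjoint fragments of $S$, each within one block.

**Lemma 4.12.** *The number $s$ of segments is $O(N/m)$.*

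*Proof.* We count the columns that do not continue. The first condition fails for at most $\chi(\mathcal B)$ columns. The second fails for at most one column per block.

If both hold, then $\{x^+:x\in c\}$ is a component of $\mathbf G^+_{\mathcal B}$, and distinct columns $c$ give distinct components. At most $2\chi(\mathcal B)$ components of $\mathbf G^+_{\mathcal B}$ are proper subsets of columns. ∎

**Definition 4.13.** A witness *pairs* two copies $C,C'$ of a segment if it matches $C_h$ with $C'_h$ for some $h$. The column $c_l$ is *weak* if some witness pairs two copies $C,C'$ but does not match $C_l$ with $C'_l$.

**Lemma 4.14.** *There is a family $\mathcal W$ of two alignments of $S$ onto itself, each of cost $O(\varepsilon N)$, such that all weak columns are red in $\mathbf G_{\mathcal B\cup\mathcal W}$.*

*Proof.* Fix a segment $(c_1,\dots,c_\ell)$. For $h\in[1..\ell)$, every edge $(x,y)$ of $\mathbf G^-_{\mathcal B}$ inside $c_h$ is followed, in its alignment, by a piece that aligns $S(x..x^+)$ onto $S(y..y^+)$. Let $w_h$ be the total cost of these pieces.

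The column $c_h$ is connected in $\mathbf G^-_{\mathcal B}$. The triangle inequality along a simple path therefore gives, for any two copies,
$$\delta_E\big(S(C_h..C_{h+1}),\,S(C'_h..C'_{h+1})\big)\le w_h .$$
Set $w_0=w_\ell=k$. Over all segments, the values $w_h$ sum to at most $\mathrm{cost}(\mathcal B)+2ks=O(\varepsilon N)$.

Put $C_0:=C_1-1$ and $C_{\ell+1}:=C_\ell+1$. For $0\le i<j\le\ell+1$, write
$$C(i,j):=S(C_i..C_j)\qquad\text{and}\qquad w(i,j):=\sum_{h=i}^{j-1}w_h .$$
For any two copies, we obtain a *canonical* alignment of $C(i,j)$ onto $C'(i,j)$. It costs at most $w(i,j)$ and matches $C_h$ with $C'_h$ for all $h\in(i..j)$.

Fix one copy $Q$ of the segment.

**Claim 4.15.** *For every weak column $c_l$, there are indices $i<l<j$ and an alignment of $Q(i,j)$ onto itself, of cost at most $8w(i,j)$, whose matches connect each $Q_h$ with $h\in(i..j)$ to a deleted position.*

*Proof of the claim.* Let a witness $A$ and copies $C,C'$ show that $c_l$ is weak, with $C$ in the pattern. Let $i<l<j$ be the nearest indices at which $A$ matches the two copies. Use $i=0$ or $j=\ell+1$ if there is no such index on that side. This happens on at most one side.

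We first find an alignment $A'$ of $C(i,j)$ onto $C'(i,j)$ that costs at most $2w(i,j)$ and uses only matches of $A$.

- If $i\ge1$ and $j\le\ell$, take the piece of $A$ between the two matches. It is optimal, so it costs at most $w(i,j)$.
- If $j=\ell+1$, follow $A$ after the match at index $i$ until one of the two fragments is used up. This happens because the pattern contains all of $C$. Then finish with insertions or deletions. The two lengths differ by at most $w(i,j)-k$, and $A$ has made at most $k$ edits, so at most $w(i,j)$ positions remain. The cost is at most $k+w(i,j)\le2w(i,j)$.
- The case $i=0$ is symmetric.

Now compose the matches of three alignments: the canonical one from $Q(i,j)$ to $C(i,j)$, then $A'$, and then the canonical one from $C'(i,j)$ to $Q(i,j)$. The result is a strictly increasing partial map $\phi$ on the positions of $Q(i,j)$ that preserves characters. It is undefined on at most $4w(i,j)$ positions. It fixes no $Q_h$ with $h\in(i..j)$, since $A'$ does not match $C_h$ with $C'_h$.

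Match each $x$ with $\phi(x)$, delete the positions outside the domain of $\phi$, and insert those outside its image. This costs at most $8w(i,j)$. The sequence $Q_h,\phi(Q_h),\phi^2(Q_h),\dots$ is strictly monotone, so it ends at a deleted position. ◁

Among the intervals $(i..j)$ from the claim, choose a minimal family that covers all weak indices of the segment. Sort it from left to right. Fact 3.1 gives $j_a\le i_{a+2}$. So the odd-numbered intervals have disjoint fragments $Q(i,j)$, and their sums $w(i,j)$ share no term.

Combine their alignments over all segments, and match every remaining position of $S$ with itself. This gives one alignment of cost $O(\varepsilon N)$. The even-numbered intervals give the other. ∎

### 4.6 Recovering All Red Positions

**Proposition 4.16.** *There is a family $\mathcal H$ of $O(N/m)$ witnesses such that every red position of $\mathbf G_{\mathcal B\cup\mathcal F}$ is red in $\mathbf G_{\mathcal B\cup\mathcal W\cup\mathcal H}$. Every black component of $\mathbf G_{\mathcal B\cup\mathcal F}$ is a column.*

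*Proof.* Take the ordering of Proposition 4.9, and let $\mathcal B_t:=\mathcal B\cup\{A_1,\dots,A_t\}$. By Lemma 4.4, every black component of $\mathbf G_{\mathcal B_t}$ is a column. This proves the second statement.

A column is *alive* at time $t$ if it is black in $\mathbf G_{\mathcal B_t}$, and *dead* otherwise. A segment is dead when all its columns are dead.

A position in a column is *disturbed* by $A_t$ if it lies on a side of $A_t$ and $A_t$ does not match it within its own column. The column of such a position is dead at time $t$. Conversely, a column that dies at time $t$ has a disturbed position.

A copy is *partial* for $A_t$ if it has positions both inside and outside a side of $A_t$. The pattern side is a union of blocks, and the text side is longer than a block. So there are at most two partial copies, both in $T$, and each meets the text side in a prefix or a suffix.

**Claim 4.17.** *Suppose that $A_t$ disturbs a position of a copy $C$, and that the column of this position is not weak. Then $A_t$ disturbs all positions of $C$ on that side. In particular, $C$ is partial or its segment is dead at time $t$.*

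*Proof of the claim.* Otherwise, $A_t$ pairs $C$ with some copy. The column of the disturbed position is then weak by definition. ◁

We build $\mathcal H$ while processing $t=1,2,\dots$. Call a position *known* if it is red in $\mathbf G_{\mathcal B\cup\mathcal W\cup\mathcal H}$ for the current $\mathcal H$. Weak columns and red positions of $\mathbf G_{\mathcal B}$ are known from the start.

Every segment keeps a *pending prefix* and a *pending suffix*, both initially empty. A nonempty one comes with a *pending witness*, whose insertion into $\mathcal H$ would make all its columns known. We maintain two invariants:

1. Every dead column is known or belongs to the pending prefix or suffix of its segment.
2. Every dead segment is known.

*Case 1: no segment dies at time $t$.* Every disturbed position on the pattern side is known. Indeed, its column is weak, or its segment is dead by the claim. In the latter case, the segment was already dead at time $t-1$.

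Let a column that is not weak die at time $t$. It has a disturbed position in some copy $C$. Its segment is not dead, so $C$ is partial, and all positions of $C$ on the text side are disturbed. Each of them is edited by $A_t$, or is matched to a pattern position that is disturbed or red in $\mathbf G_{\mathcal B}$. Such a pattern position is known.

Inserting $A_t$ would therefore make the corresponding prefix or suffix of the segment known. If it is longer than the pending one, it becomes pending, with witness $A_t$. Both invariants are preserved, and $\mathcal H$ does not grow.

*Case 2: some segment dies at time $t$.* We insert into $\mathcal H$

- the witness $A_t$,
- the pending witnesses of all segments that die at time $t$, and
- the pending witnesses of the segments of the partial copies.

By the claim and the invariants, every disturbed position whose column was dead at time $t-1$ is now known.

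Let a column $c$ die at time $t$. Let $U$ be the union of the columns reachable from $c$ by matches of $A_t$ between columns alive at time $t-1$. The set $U$ is connected in $\mathbf G_{\mathcal B\cup\{A_t\}}$. If $|U|>L$ or $A_t$ edits a position of $U$, then $U$ is known.

Otherwise, since $c$ is dead, an edge of $\mathbf G_{\mathcal B_t}$ leaves $U$. This edge is a match of $A_t$, because the columns in $U$ are components of $\mathbf G_{\mathcal B_{t-1}}$. Its outer endpoint is red in $\mathbf G_{\mathcal B}$, or is a disturbed position of a column that was dead at time $t-1$. Either way, it is known, and so is $U$. Both invariants are preserved.

At the end, we insert all pending witnesses, which makes all dead columns known. Each segment dies at most once, so $|\mathcal H|=O(s)=O(N/m)$. ∎

## 5 The Communication Protocol

The families $\mathcal R'$, $\mathcal W$, and $\mathcal H$ have $O(N/m)$ members, so each member can be given a pointer of $O(\log N)$ bits. The family $\mathcal K$ may be larger and needs more care.

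### 5.1 Short Addresses

**Lemma 5.1.** *There is a subfamily $\mathcal E\subseteq\mathcal R$ of at most $6N/m$ witnesses with the following property. Given $\mathcal E$ and the start of the first side of a piece of any $A\in\mathcal R$, the start of its second side can be specified in $O(\log m)$ bits.*

*Proof.* Call $A\in\mathcal R$ *addressable* if it has a peg match $(x,y)$ and there are positions $u,v$ with $|u-v|\le3m$ such that $\mathbf G_{\mathcal E}$ connects $x$ to $u$ and $v$ to $y$. Starting from $\mathcal E=\varnothing$, insert witnesses that are not addressable until none is left. Members of $\mathcal E$ are addressable, and addressability persists as $\mathcal E$ grows.

To specify the second side, we describe $x,u,v,y$, and its start, in this order. Each is within $3m$ of the previous position or in the same component of $\mathbf G_{\mathcal E}$. These components contain pegs, so they have at most $L\le m$ positions.

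By Lemma 4.5, it remains to show that the peg matches of $\mathcal E$ form a forest. Suppose not. Among the nonempty trails of such matches whose ends are at distance at most $3m$ in $S$, take a shortest one. Such a trail exists because a cycle qualifies.

This trail uses no witness twice. Two matches of one witness have distinct endpoints on each side, at distance at most $3m$. They would yield a shorter trail of the same kind, starting just after the earlier match.

Now consider the witness on the trail that was inserted last. The rest of the trail shows that it was already addressable at that time, a contradiction. ∎

### 5.2 Encoding the Trimmed Witnesses

For large $k$, a crude bound on the number of pieces is enough.

**Lemma 5.2.** *We have $|\mathcal R|\le24LN/m$.*

*Proof.* For each $A\in\mathcal R$, fix a match $\pi_A$ that is private over $\mathcal R\setminus\{A\}$. At least $m/4$ matches of $A$ lie at or before $\pi_A$, or at least $m/4$ lie at or after it. By symmetry, it suffices to bound the number of witnesses of the first kind by $12LN/m$.

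For such a witness, call the peg matches up to and including $\pi_A$ *early*. They weigh at least $m/4$ in total.

No two witnesses have early matches with the same endpoints. Otherwise, by Fact 4.2, they would share all subsequent peg matches up to the earlier of their two private matches, which would then not be private.

Each peg is therefore incident to fewer than $L$ early matches. By Lemma 4.5, the early matches weigh at most $3LN$ in total. ∎

We say that a family $\mathcal M$ *subsumes* a family $\mathcal A$ if $\mathbf G_{\mathcal M}$ connects the endpoints of every match of $\mathcal A$, and $\mathcal M$ edits every position that $\mathcal A$ edits. In that case, every red position of $\mathbf G_{\mathcal A}$ is red in $\mathbf G_{\mathcal M}$.

**Lemma 5.3.** *Some family that subsumes $\mathcal K$ can be encoded, with its edit information, in $O(\varepsilon N\log(\sigma/\varepsilon)+(N/m)\log N)$ bits.*

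*Proof.* We first send the family $\mathcal E$ of Lemma 5.1, using Lemma 3.2 and pointers of $O(\log N)$ bits.

If $k>m^{2/3}$, we send all pieces $\hat K_A$. By Lemma 5.2, there are $O(N/k)$ of them. Their addresses take $O((N/k)\log m)=O(\varepsilon N)$ bits. Lemmas 3.2 and 4.8 bound the rest.

Now let $k\le m^{2/3}$, so that $\log m\le3\log(1/\varepsilon)$. We can then afford $O(N/q)=O(\varepsilon N)$ addresses of $O(\log m)$ bits each. We send all pieces $\hat K_A$ with more than $q$ steps. There are at most $7N/q$ of them.

Consider the remaining pieces, and write $z_A=(x_A,y_A)$. Each consists of matches $(x_A+i,y_A+i)$ with $|i|<q$. Recall that $Z_A$ contains these matches for all $|i|\le4q$. Call $A$ *periodic* if $S[x_A-2q..x_A+2q]$ has a period of at most $q$.

*Witnesses that are not periodic.* Call the matches $(x_A+i,y_A+i)$ with $i\in[0..q)$ the *test edges* of $A$. Process the witnesses in any order. Select $A$, and send $Z_A$, if no test edge of $A$ has its endpoints connected by test edges of previously selected witnesses.

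If $A$ is not selected, such a connecting path exists. Shifting it by any offset in $[-2q..2q]$ gives a path in the pieces that we send. So the endpoints of all matches of $\hat K_A$ are connected.

To count the selected witnesses, call $S[x-3q..x+3q]$ the context of $x$. The two endpoints of a test edge have equal contexts. Different test edges of $A$ have different contexts, since otherwise $A$ would be periodic. Selecting $A$ thus reduces the number of components of the graph of selected test edges by $q$. At most $N/q$ witnesses are selected.

*Periodic witnesses.* The equal fragments $S[x_A-2q..x_A+2q]$ and $S[y_A-2q..y_A+2q]$ have a smallest period $p\le q$. Extend each to a maximal fragment of $S$ with period $p$, called a *run*.

By the Periodicity Lemma, distinct runs overlap in fewer than $2q$ positions. Each is longer than $4q$. So there are $O(N/q)$ runs, of total length $O(N)$. For each run $S[a..b)$, we send the exact alignment of $S[a..b-p)$ onto $S[a+p..b)$. Its address is $p$.

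Form a multigraph on the runs with one edge for each periodic witness. We send $Z_A$ for the edges of a spanning forest.

Define the *phase* of a position in a run as the rotation of the run's length-$p$ root that starts there. The root is primitive, so positions of equal phase in one run are congruent modulo $p$, and hence connected. Each edge of the forest joins positions of equal phase in its two runs, for all $p$ phases. So all positions of equal phase within one tree are connected. This applies to the endpoints of every match of $\hat K_A$, for every periodic $A$.

Altogether, we send $O(\varepsilon N)$ alignments with $O(N)$ steps and $O(\varepsilon N)$ edits. Lemma 3.2 completes the proof. ∎

### 5.3 Proof of Main Theorem 1

We first give a protocol with
$$O\big((N/m)\cdot(k\log(m\sigma/k)+\log N)\big)\tag{1}$$
bits. Alice starts with the lengths of the strings. If $k>m/32$, she sends $S$ itself.

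Otherwise, she sends the family of Lemma 5.3 together with $\mathcal R'$, $\mathcal W$, and $\mathcal H$. Their union $\mathcal M$ subsumes $\mathcal B\cup\mathcal W\cup\mathcal H$. She also sends the character of each of the at most $N/L\le\varepsilon N$ components of $\mathbf G_{\mathcal M}$ with more than $L$ positions. By Lemmas 3.2 and 5.3, the message length is bounded by (1).

Bob now knows the character at every red position of $\mathbf G_{\mathcal M}$. He gives each black component its own new character and obtains a proxy string $S^\#$. Positions with equal characters in $S^\#$ have equal characters in $S$. So no alignment is cheaper in $S^\#$ than in $S$.

Consider a witness $A$. Every position that it edits is red in $\mathbf G_{\mathcal B\cup\mathcal F}$. By Proposition 4.16, all such red positions keep their characters in $S^\#$. Every match of $A$ joins two such red positions or two positions of one column, so it remains a match in $S^\#$. Hence, $A$ has the same cost and the same edit information in both strings.

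It follows that a pattern and a text fragment are at distance at most $k$ in $S^\#$ exactly when they are in $S$. In that case, the distances agree, and so do the optimal alignments. Bob therefore obtains the full output by solving the instance $S^\#$.

It remains to replace $\log N$ in (1). Split the dictionary into $\lceil d/D\rceil$ groups of at most $D$ patterns. Cover the text by $\lceil n/(Dm)\rceil$ fragments that start at multiples of $Dm$ and have length $(D+3)m$, truncated at the end of $T$. Every occurrence lies in one of these fragments.

By the choice of $D$, there is only one group or only one fragment. So we get $O((n/m+d)/D)$ instances, each with $N=O(Dm)$. We apply (1) to each and use $\log m\le k\log(2m/k)$. The total is
$$O\big((n/m+d)(k\log(m\sigma/k)+\log D)\big).$$
If $D>\sigma^m$, Alice sends the input instead. This gives $O(\beta(\sigma))$ bits.

If the values of the characters are not required, Alice first renames the characters of each instance injectively into an alphabet of size $O(\hat\sigma)$. This gives $O(\beta(\hat\sigma))$ bits. ∎

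**Corollary 5.4.** *Let $b(x):=k\log(x\sigma/k)+\log d$. For patterns of arbitrary lengths $m_1,\dots,m_d\ge m\ge k$, the full output can be encoded in $O\big(\frac nm\, b(m)+\sum_i b(m_i)\big)$ bits.*

*Proof.* Send the lengths. Then apply Main Theorem 1 to each nonempty class of lengths $[2^jm..2^{j+1}m)$, and note that $\sum_{j\ge0}2^{-j}b(2^jm)=O(b(m))$. ∎

## 6 Lower Bounds

Let $n\ge2m$ and $D_0:=\min\{d,\lfloor n/(2m)\rfloor\}=\Theta(D)$.

**Definition 6.1.** A *test system* consists of at most $D_0$ *probes* and a set of *items*. Each probe and each item has a *pattern form* of length $m$ and a *text form* of length $2m$. We only consider occurrences that start in $[0..m-k]$. An item must be determined

- by the starting positions of the probes' pattern forms in its text form, and also
- by the starting positions of its pattern form in the probes' text forms.

The *capacity* of the system is the logarithm of the number of items.

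**Lemma 6.2.** *A test system of capacity $\gamma$ gives a lower bound of $\Omega((n/m+d)\gamma)$ bits.*

*Proof.* Let $T$ consist of $\lfloor n/(2m)\rfloor$ text forms, followed by padding. An occurrence that starts at offset at most $m-k$ in a text form ends within that form.

If the dictionary contains all probes, then the output determines an arbitrary sequence of items placed in the text. If the text contains all probes, then the output determines an arbitrary sequence of $d$ items used as patterns. Counting the outputs gives the bound. ∎

In Sections 6.1 and 6.2, we assume $k\le m/64$.

### 6.1 Positions of Edits and Identities of Patterns

**Lemma 6.3.** *There is a binary test system of capacity $\Omega(k\log(m/k))$.*

*Proof.* Let $w:=\lfloor m/16\rfloor\ge m/20$. The forms of a set $X\subseteq[0..w)$ are prefixes of $(01)^\infty$ with some zeros flipped. For each $x\in X$, we flip position $4(w+x)$ in the pattern form and position $4(2w+x)$ in the text form. The only probe is $\{0\}$, and the items are the sets of size $k+1$.

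Let $f$ count the pairs of adjacent equal characters in a binary string. Each flip contributes $2$. A substitution changes $f$ by at most $2$, and an insertion or deletion changes it by at most $1$.

Compare an item with the probe, in either role, at a starting position $4s$ with $s\in(0..2w)$. A text fragment that starts there and has length at least $m-k$ contains all flips of the text form and their neighbors. Its value of $f$ thus differs from that of the pattern by $2k$. So an alignment of cost at most $k$ uses only substitutions.

The Hamming distance at this position is $k$ if the flip of the probe faces a flip of the item, and $k+2$ otherwise. Taking $s=w\pm x$ therefore tests whether $x\in X$. Finally, $\binom{w}{k+1}\ge(m/(40k))^k$. ∎

**Lemma 6.4.** *There is a test system of capacity $\Omega(\log\min\{D_0,\sigma^m\})$.*

*Proof.* Two strings of length $m$ at distance at most $2k$ have a common subsequence of length $m-2k$. So each string has at most
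$$\binom m{2k}^2\sigma^{2k}\le(32e)^{m/16}\sigma^{m/32}\le\sigma^{m/2}$$
such neighbors. Greedily choose $\min\{D_0,\lceil\sigma^{m/2}\rceil\}$ strings with pairwise distances above $2k$. They serve as both probes and items. The forms of $X$ are $X$ and $X0^m$.

If $0\in\mathrm{Occ}^E_k(X,Y0^m)$, then $\delta_E(X,Y)\le2k$. So an occurrence starts at position $0$ exactly when $X=Y$. ∎

### 6.2 The Size of the Alphabet

Let $\sigma\ge7$ and $w:=\lfloor m/12\rfloor\ge5k$. Reserve the character $0$, three frame characters $\mathtt a,\mathtt b,\mathtt c$, and two dummies. We call the other characters *symbols*.

A *payload* $U$ is a string of length at most $w$ without frame characters. Its pattern form is obtained from $0^wU0^\infty$ by appending $\mathtt{abc}$ to every character and keeping the first $m$ characters. Its text form is obtained in the same way from $0^{2w}U0^\infty$, keeping $2m$ characters.

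The starting positions $4s$ with $s\in(0..2w)$ realize all offsets in $(-w..w)$ between two payloads, whichever of them is in the pattern. The frame makes insertions and deletions useless.

**Lemma 6.5.** *Consider two payloads, one of which contains no $0$. Suppose that, at every offset, at most one pair of equal nonzero characters face each other. Let $P$ be the pattern form of one payload and $T$ the text form of the other. For $s\in(0..2w)$,*
$$\min_j\delta_E(P,T[4s..j))=n_0-n_1-n_2 .$$
*Here, $n_0$ counts the nonzero characters of both payloads, $n_1$ counts the facing pairs of nonzero payload characters, and $n_2$ counts the equal pairs among them.*

*Proof.* Extend $T$ in both directions by copies of $0\mathtt{abc}$. For $s\in\mathbb Z$, let $H(x,s)$ be the Hamming distance between $P[x..m)$ and $T[x+4s..m+4s)$. For $s\in(0..2w)$, we have $H(0,s)=n_0-n_1-n_2$, which gives the upper bound.

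The same three counts, restricted to the compared fragments, express every $H(x,s)$. Each changes by at most $1$ when $s$ grows by $1$:

- For the first count, a window in the text moves by one cell of four characters.
- For the second, the payload without zeros is a window that moves by one cell over the other payload.
- The third count is always $0$ or $1$.

Moreover, frame characters never mismatch. Hence,
$$|H(x,s+1)-H(x,s)|\le3\qquad\text{and}\qquad H(x,s)\le H(x+a,s)+\lceil a/4\rceil .$$

Say that an alignment is *in phase* when its next unconsumed positions have the form $(x,x+4s)$. We show by backward induction that its remaining cost is then at least $H(x,s)$. This is immediate if no step remains, or if the next step is a match or a substitution.

Otherwise, take the next $u\ge1$ steps, until the alignment is in phase again or ends. All of them are edits, because characters at different residues modulo $4$ differ. If the alignment ends, then $H(x,s)\le\lceil u/4\rceil\le u$. If it is in phase again, then $s$ has changed by at most $\lfloor u/4\rfloor$. So $H$ has decreased by at most $\lceil u/4\rceil+3\lfloor u/4\rfloor\le u$. ∎

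**Lemma 6.6.** *There is a test system of capacity at least $k\log\min\{\sigma-6,D_0\}$.*

*Proof.* Use $\min\{\sigma-6,D_0\}$ symbols. The probes are the payloads consisting of one symbol, and the items are the payloads consisting of $k+1$ symbols. When a probe faces a symbol of an item, Lemma 6.5 gives distance $k$ if the two are equal and $k+1$ otherwise. ∎

With few probes, each of them has to test many symbols. We let a probe contain a table of all bit blocks of a fixed length, in the spirit of Lupanov's method [Lup56].

**Lemma 6.7.** *Let $g_0:=\lfloor w/(2k)\rfloor$ and $r:=\lfloor\min\{\log(\sigma-6),\frac13\log k,g_0D_0\}\rfloor$. If $r\ge2$, then there is a test system of capacity $\Omega(kr)$.*

*Proof.* Set
$$g:=\min\{g_0,r\},\qquad \Lambda:=2^r,\qquad M:=k+1-(g-1)\Lambda .$$
Then $g\Lambda\le4^r\le k/4$, $gM\le w$, and $\lceil r/g\rceil\le D_0$. Take symbols $\langle a\rangle$ for $a\in[0..\Lambda)$.

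For $p\in[0..\lceil r/g\rceil)$, the $p$-th probe is a payload of length $g\Lambda$. For $a\in[0..\Lambda)$ and $j\in[0..g)$, its position $ga+j$ holds $\langle a\rangle$ if bit $pg+j$ of $a$ is $1$. Otherwise, it holds the first dummy.

An item is a payload of length $gM$. Its position $gt$ is called *slot* $t$, and all other positions hold $0$. For each even $t\in[0..M-\Lambda]$ in increasing order, choose $a_t\in[0..\Lambda)$ such that slot $t+a_t$ is still free, and write $\langle a_t\rangle$ there. Fill the remaining slots with the second dummy.

Only the earlier indices in $(t-\Lambda..t)$ can block a choice for $t$. So there are at least $\Lambda/2$ choices for each of at least $3k/8$ indices. This gives $2^{\Omega(kr)}$ sequences $(a_t)$.

Every offset has the form $gt-j$ with $t\in\mathbb Z$ and $j\in[0..g)$. At this offset, position $ga+j$ of the probe faces slot $t+a$, and no other position faces a slot. The two can be equal only if slot $t+a$ holds $\langle a\rangle$, which means that $a_t$ is defined and equals $a$. So there is at most one equal pair, and Lemma 6.5 applies.

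For even $t\in[0..M-\Lambda]$, we have $n_0=M+g\Lambda$ and $n_1=\Lambda$. The distance is thus $k$ if bit $pg+j$ of $a_t$ is $1$, and $k+1$ otherwise. The occurrences determine every $a_t$. ∎

### 6.3 Proof of Main Theorem 2

Lower bounds from a constant number of test systems can be added, at the loss of a constant factor.

*Starting positions.* Let $k\le m/64$. Lemma 6.3 gives capacity $\Omega(k\log(m/k))$. This absorbs all additive $O(k)$ losses from rounding and from small values of $\sigma$, $D_0$, or $r$. Up to such losses and constant factors, Lemmas 6.6 and 6.7 contribute
$$k\log\min\{\sigma,D\}+\min\{k\log\sigma,\,k\log k,\,mD\}\ \ge\ \min\{k\log\min\{\sigma,kD\},\,mD\}.$$
We also have $\hat\sigma\le(2m/k)\min\{\sigma,kD\}$. Together with Lemma 6.4, the total capacity is therefore
$$\Omega\Big(\min\big\{mD,\ k\log(m\hat\sigma/k)+\log\min\{D,\sigma^m\}\big\}\Big).$$
Since $(n/m+d)\cdot mD=\Theta(nd)$, Lemma 6.2 gives the claimed bound.

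*Full output.* For any $k\le m$, use the all-zero string as the only probe. The items are all $\sigma^k$ strings of length $k$, padded with zeros. The first $m$ characters of an item are within distance $k$ of $0^m$, and the edit information of an optimal alignment determines the item. The argument of Lemma 6.2 gives $\Omega((n/m+d)\,k\log\sigma)$ bits.

For $k>m/64$, this is already $\Omega(\beta(\sigma))$. For $k\le m/64$, Lemmas 6.3 and 6.4 supply the remaining terms. ∎
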